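\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\ensuremath{\text{\textsc{Opt}}}\xspace}
\newcommand{\ALG}{\ensuremath{\text{\textsc{Alg}}}\xspace}
\newcommand{\GREEDY}{\textsc{Greedy}\xspace}
\newcommand{\HS}{\ensuremath{\text{\textsc{HeadStart}}}\xspace}
\newcommand{\GATED}{\ensuremath{\text{\textsc{Gated}}}\xspace}
\newcommand{\COPY}{\ensuremath{\text{\textsc{Copy}}}\xspace}
\newcommand{\GAIN}{\ensuremath{\text{\textsc{Gain}}}\xspace}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Forwarding Packets Competitively: One Cycle Is the Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
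Packets arrive online in a network, each with a given route, and every link can forward one packet per time step. The objective is the maximum flow time, that is, the longest time that any packet spends in the network. Antoniadis et al.\ began the competitive analysis of this problem on the line. Recently, Boyar et al.\ obtained a constant ratio on the line for routes of at most two links.

We determine exactly which undirected networks admit a competitive algorithm. On every connected network with at most one cycle, and so on every tree, we give a deterministic $85$-competitive algorithm for routes of any length. The algorithm needs no extra speed. It is distributed, but it uses control messages between neighboring routers.

On every other connected network, no online algorithm has a finite competitive ratio. This holds even if the algorithm is randomized and centralized and all routes have at most two links. On each such network, the optimal ratio is $\Theta(\sqrt n)$ for $n$ packets, and it is $\Theta(1/\eps)$ for algorithms with speed $1+\eps$.
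\end{abstract}

\section{Introduction}

When several packets wait for the same link, a router has to choose among them. Sending an old packet keeps waiting times short, while sending a packet that has far to go keeps other links supplied with work. We ask in which networks these choices can be made online so that the longest delivery time stays within a constant factor of the optimum.

The model is the following. A \emph{network} is a connected simple undirected graph $G$ whose vertices are routers. Each edge provides two \emph{links}, one in each direction. Packets are released online at nonnegative integer times. Each comes with a \emph{route}, a simple path along which it must be forwarded, and its \emph{length} is the number of links on that path. A link can forward one packet per time step, and buffers are unbounded. The \emph{flow time} of a packet is its delivery time minus its release time. The cost $\ALG(I)$ of an algorithm \ALG on an input $I$ is the largest flow time of any packet.

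Let \OPT denote an optimal offline algorithm. We call \ALG \emph{$c$-competitive} on $G$ if $\ALG(I)\le c\cdot\OPT(I)+b$ for some constant $b$ and all inputs $I$. Its \emph{competitive ratio} is the infimum of such $c$. For randomized algorithms, we use the expected cost against an oblivious adversary.

Antoniadis et al.~\cite{ABCFMNP14} introduced the problem and studied it on the line. They showed that Earliest Arrival and Furthest-To-Go are $O(1)$-competitive there when given any fixed amount of extra speed, and they asked whether some algorithm is $O(1)$-competitive without it. Boyar et al.~\cite{BFLSS26} proved that, for packets of length at most two on a line of $k$ links, a natural algorithm called \GREEDY has competitive ratio $2-2^{1-k}$. They also proved a lower bound of $4/3$ for all algorithms. To our knowledge, no larger lower bound for all algorithms has been published for any network. These results leave room for a constant ratio on all networks, and also for an unbounded ratio on lines.

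\paragraph*{Contributions}

We show that there are only two kinds of networks.
\begin{itemize}
\item If $G$ has at most one cycle, then a deterministic algorithm, \HS, is $85$-competitive on $G$, with no additive constant and for packets of any length (Theorem~\ref{thm:upper}).
\item If $G$ has at least two cycles, then no randomized algorithm has a finite competitive ratio on $G$, even for packets of length at most two (Theorem~\ref{thm:lower}).
\end{itemize}
Thus one constant works for all trees, whatever their size, degree, and depth. In contrast, there is no competitive algorithm on a four-cycle with a chord, or on the $2\times3$ grid. On these networks an adversary can force arbitrarily large flow times while \OPT stays below a fixed constant.

We also measure how badly online algorithms fail. On every fixed network with at least two cycles, the best ratio on inputs with at most $n$ packets is $\Theta(\sqrt n)$, and the best ratio with speed $1+\eps$ is $\Theta(1/\eps)$ as $\eps\to0$ (Theorems~\ref{thm:lower} and~\ref{thm:gated}). For directed acyclic networks of depth $k$, the best ratio is $\Theta(k)$ in the worst case. A line with two parallel links between consecutive routers already attains this (Theorem~\ref{thm:dag}).

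The lower bounds hold for \emph{centralized} algorithms, which see every packet as soon as it is released. \HS is \emph{distributed} in the following sense. The routers know $G$ and share a clock, and a new packet is revealed only to its first router. In each step, a router may send a control message to each neighbor, which arrives one step later and uses no link capacity. This is more than \GREEDY needs, and the routers of~\cite{BFLSS26} have no such information about each other. With control messages, the special case of the line gives a positive answer to the question of Antoniadis et al. We do not determine whether these messages can be avoided in Theorem~\ref{thm:upper}.

The algorithm is presented in Section~\ref{sec:alg}. It serves packets in batches and uses the capacity left over by one batch to give the next batch a head start. Where routes branch, no head start is best for all links at once. Our main observation is that it suffices to favor the branch taken by the majority.

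The lower bounds are in Section~\ref{sec:lower}. Where routes both merge and branch, the adversary can push the algorithm further behind \OPT on one link, however far behind it already is. Two cycles allow the adversary to carry this lag back to the same place and repeat.

\paragraph*{Related work}

The closest works are~\cite{ABCFMNP14,BFLSS26}. Our lower bound starts from an idea of Boyar et al., who use packets of length two to move a lag from one router to the next. In their construction \OPT grows along with the lag, which limits the bound to $4/3$. Lower bounds that accumulate a lag by keeping resources busy are also known for scheduling with conflicts~\cite{IL96} and for flows with endpoint capacities~\cite{PRS21}. Those bounds grow with the number of nodes, whereas ours is infinite on a fixed network.

Adversarial queuing theory~\cite{BKRSW01,AAFLLK01} uses the same forwarding model and asks whether queues stay bounded at loads below capacity. \`Alvarez et al.~\cite{ABS04} characterized the networks on which all greedy protocols are stable, and interacting cycles are the obstruction there as well. However, some protocols are stable on every network~\cite{AAFLLK01}, while our obstruction applies to all algorithms.

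Suppose that all packets are present from the start, at most $C$ of them use any link, and none is longer than $D$. Then $O(C+D)$ steps suffice~\cite{LMR94}, and on a fixed network $C+O(1)$ steps suffice~\cite{S94,BS02}. In Section~\ref{sec:gated}, we combine the latter fact with the batching technique of Shmoys et al.~\cite{SWW95}. The other sections use no outside results, but they borrow some standard devices: doubling a guess of the optimum, the Furthest-To-Go rule, shifting clocks along a path (see, e.g.,~\cite{EM14}), and heavy paths in trees~\cite{ST83}.

\section{Preliminaries}

There is a \emph{turn} $e\to f$ if $e=(u,v)$ and $f=(v,w)$ are links with $w\neq u$. We then call $e$ a \emph{predecessor} of $f$ and $f$ a \emph{successor} of $e$. The \emph{turn graph} has the links as vertices and the turns as arcs. A link $(u,v)$ is operated by router $u$. We occasionally consider \emph{directed networks}, whose links are the arcs of a directed multigraph. All definitions carry over, with control messages allowed in both directions.

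Let $r(p)$ be the release time of a packet $p$. If $e$ is the $i$th link on the route of $p$, then $(p,e)$ is a \emph{hop}, and its \emph{ideal time} is $r(p,e)=r(p)+i-1$. If $e$ forwards $p$ in step $t$, then $p$ reaches the next router at time $t+1$, and the \emph{delay} of the hop is $t-r(p,e)$.

An assignment of steps to hops is a feasible schedule if and only if hops on the same link get different steps, and the delays along each route are nonnegative and nondecreasing. The flow time of a packet is its length plus the delay of its last hop. In particular, if $\OPT(I)\le F$, then all lengths are at most $F$ and all delays of \OPT are less than $F$.

A \emph{piece} of a packet is a subpath of its route. We can view a piece as a packet released at the ideal time of its first hop. Replacing packets by pieces does not increase the optimal cost, since every remaining hop can keep its step.

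\begin{definition}
A set of links is a \emph{layer} if it induces one of the following in the turn graph:
\begin{itemize}
\item a \emph{ring layer}, which is a disjoint union of directed cycles;
\item an \emph{in-forest}, which is an acyclic graph where every link has at most one successor;
\item an \emph{out-forest}, which is an acyclic graph where every link has at most one predecessor.
\end{itemize}
A \emph{layering} is a partition of all links into layers $L_1,\dots,L_k$ such that no turn leads from a layer to an earlier one.
\end{definition}

Given a layering, each packet has at most one maximal piece in each layer.

\begin{lemma}\label{lem:layering}
A network with at most one cycle has a layering that consists of an in-forest, a ring layer, and an out-forest, some of which may be empty.
\end{lemma}
\begin{proof}
Let the \emph{core} be the cycle, or an arbitrary vertex if there is no cycle. Every link that is not on the cycle points either toward the core (\emph{inward}) or away from it (\emph{outward}). A vertex outside the core is left by exactly one inward link and entered by exactly one outward link, and these two are opposite links of one edge. A core vertex is left by no inward link and entered by no outward link.

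Hence the inward links form an in-forest and the outward links form an out-forest. The cycle links form two directed cycles. All successors of an outward link are outward, and no successor of a cycle link is inward. So the order inward, cycle, outward is a layering.
\end{proof}

\section{The Algorithm \HS}\label{sec:alg}

In Sections~\ref{sec:rings} and~\ref{sec:forests}, all routes lie in one layer, and we consider only the turns within it. The algorithm is given a positive integer $F$ as a guess for the optimal cost. In Section~\ref{sec:combine}, we combine the layers and remove the need for a guess. All ties are broken by a fixed rule.

\subsection{Rings}

As a warm-up, we treat ring layers. Let $B=2F$, and let \emph{batch} $j$ consist of the packets released in $[jB,(j+1)B)$. Each link forwards a waiting packet from the earliest possible batch, and among these, one with the most links still to go.

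\begin{lemma}\label{lem:ring}
If $\OPT\le F$, then all delays under this rule are less than $5F$.
\end{lemma}
\begin{proof}
Write $e-i$ for the link $i$ turns before $e$ on its ring. Let $y_j(e)$ be the number of packets from batches before $j$ that \OPT forwards on $e$ in step $jB$ or later. \OPT forwards all of them before time $jB+F$, so $y_j(e)\le F$. We show by induction on $j$ that the algorithm performs all hops on $e$ from batches before $j$ before time
\[
S_j(e)=(j+1)B+y_j(e).
\]
This gives the lemma, because batch $j$ is then delivered by time $(j+2)B+F=jB+5F$.

The claim is trivial for $j=0$, so assume it for $j$. Let $n(e,\ell)$ be the number of packets in batch $j$ that use $e$ and at least $\ell$ links after $e$. Let $D(e,\ell,t)$ be the number of these that the algorithm does not forward on $e$ before time $t$. We first show that if $D(e,\ell,t)>0$, then
\begin{equation}\label{eq:ring}
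t+D(e,\ell,t)\le S_j(e-i)+n(e-i,\ell+i)+i
\quad\text{for some $i\ge0$ with $n(e-i,\ell+i)>0$.}
\end{equation}
We use induction on $t$. If $t\le S_j(e)$, take $i=0$. Otherwise, in step $t-1$, all of batch $j$ has been released and no earlier batch needs $e$. If $e$ forwards one of the $n(e,\ell)$ packets in this step, then the left side of~\eqref{eq:ring} is the same for $t$ and $t-1$. If it does not, then none of them is waiting for $e$, and hence $D(e,\ell,t)=D(e-1,\ell+1,t-1)$. In this case we apply~\eqref{eq:ring} to $(e-1,\ell+1,t-1)$ and increase $i$ by one.

Next, let $u=e-i$ and suppose that $n(u,i)>0$. Then $i<F$. During the $B-i\ge F$ steps starting at $jB$, \OPT forwards $y_j(u)$ packets of earlier batches on $u$. It therefore forwards at most $B-i-y_j(u)$ packets of batch $j$ on $u$ before time $(j+1)B-i$. The others cannot be forwarded on $e$ before time $(j+1)B$. Thus $y_{j+1}(e)\ge n(u,i)-B+i+y_j(u)$, or equivalently,
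\[
S_j(u)+n(u,i)+i\le S_{j+1}(e).
\]
With~\eqref{eq:ring}, this shows that $D(e,0,S_{j+1}(e))=0$. Since also $S_j(e)\le S_{j+1}(e)$, the claim holds for $j+1$.
\end{proof}

\subsection{Forests}\label{sec:forests}

Now let the layer be an in-forest or an out-forest. There is at most one path from one link to another, and we can choose integers $\varphi(e)\le0$ with $\varphi(f)=\varphi(e)+1$ for every turn $e\to f$. The \emph{local time} of link $e$ at time $t$ is $t-\varphi(e)$.

For a packet $p$, the value $\rho(p)=r(p,e)-\varphi(e)\ge0$ is the same for all links $e$ on its route. The delay of a hop is its local time minus $\rho(p)$. So a packet can cross any number of links in the same local step.

Let $B=F$ for an in-forest and $B=3F$ for an out-forest. \emph{Batch} $j$ now consists of the packets with $\rho(p)\in[jB,(j+1)B)$. Let $n_j(e)$ be the number of them that use $e$.

\begin{definition}
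A \emph{head start} for a batch selects a prefix, possibly empty, of the route of each of its packets. Its \emph{load} on a link is the number of prefixes that contain the link. It \emph{respects} a budget function $c$ if its load on every link $e$ is at most $c(e)$. A packet is \emph{stopped at} $u$ if $u$ is the first link of its route outside its prefix.
\end{definition}

Given a batch and nonnegative integer budgets $c$, we construct a head start as follows. For each link $u$, consider the packets of the batch that use $u$. The \emph{main path} $P_u$ starts at $u$ and repeatedly continues to a successor used by the largest number of these packets, until there is no successor. The \emph{rank} at $u$ of such a packet is the number of links of $P_u$ on its route. These links form an initial segment of $P_u$, so
\begin{equation}\label{eq:rank}
\text{if $e\in P_u$, then packets that use $e$ have higher rank at $u$ than packets that do not.}
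\end{equation}
We process the links in order of increasing $\varphi$. The \emph{candidates} at $u$ are the packets that use $u$ and have not been stopped earlier. We extend the prefixes of the $c(u)$ candidates of highest rank by $u$, or of all candidates if there are fewer. The other candidates are stopped at $u$. We call the result the \emph{majority head start}.

The next lemma is the main step. It says that the majority head start is best possible simultaneously on all links on which much work remains.

\begin{lemma}\label{lem:majority}
Let $n(e)$ be the number of packets of a batch that use $e$. Let $g(e)$ be the load of the majority head start for budgets $c$, and let $o(e)$ be the load of any head start that respects $c$.
\begin{enumerate}
\item[(i)] In an in-forest, $g(e)\ge o(e)$ for every link $e$.
\item[(ii)] In an out-forest, $g(e)\ge o(e)$ for every link $e$ with $n(e)-g(e)>\frac12\max_u n(u)$.
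\end{enumerate}
\end{lemma}
\begin{proof}
Fix $e$, and let $X$ be the set of packets of the batch that use $e$. Consider the links from which $e$ can be reached, including $e$ itself. Let $U$ contain such a link $u$ if the majority head start stops a packet of $X$ at $u$, but stops none at a later link of the path from $u$ to $e$. Every packet of $X$ uses at most one link of $U$. Every packet of $X$ whose prefix does not contain $e$ uses exactly one.

We claim that $e\in P_u$ for all $u\in U$. In an in-forest, $P_u$ contains every link that can be reached from $u$. In an out-forest, the links from which $e$ can be reached form a path, so $|U|\le1$. If $U=\{u\}$, then at least $n(e)-g(e)>n(u)/2$ packets use the whole path from $u$ to $e$. They are a strict majority of the packets that use $u$, so $P_u$ follows them to $e$.

Let $u\in U$. A candidate from $X$ was stopped at $u$. By~\eqref{eq:rank}, exactly $c(u)$ prefixes were therefore extended by $u$, all of them for packets of $X$. By the definition of $U$, all these prefixes reach $e$. So do the prefixes of the set $X_0$ of packets in $X$ that use no link of $U$. Hence
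\[
g(e)\ge|X_0|+\sum_{u\in U}c(u).
\]
In any head start, a prefix that contains $e$ belongs to a packet of $X_0$ or contains a link of $U$. Thus $o(e)$ is at most the right side.
\end{proof}

We can now state the algorithm for a forest. It gives batch $j$ the majority head start for budgets $c_j$. If $g_j$ denotes the load of this head start, the budgets are
\[
c_0(e)=F,\qquad c_{j+1}(e)=\min\bigl\{F,\ \max\{0,\ B-n_j(e)+g_j(e)\}\bigr\}.
\]
\emph{Frame} $j$ consists of the $B$ local steps starting at $(j+1)B+2F$. Its pieces are the prefixes of batch $j$ and the remainders of the routes of batch $j-1$. They are forwarded as follows.
\begin{itemize}
\item In an in-forest, each link forwards a waiting piece of the frame with the most links of that piece still to go.
\item In an out-forest, a piece crosses all its links in one local step. Going through the links $e$ in order of increasing $\varphi$, we give the pieces that start with $e$ distinct steps of the frame that no other piece uses on $e$.
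\end{itemize}
If the guess is too small, this may fail. To keep the algorithm well defined, it ignores packets of length more than $F$ and abandons a packet if one of its pieces is not completed within its frame. The hops that it does perform always form a feasible partial schedule.

\begin{lemma}\label{lem:forest}
The forest algorithm is distributed. If $\OPT\le F$, then it delivers all packets, with delays less than $5F$ in an in-forest and less than $11F$ in an out-forest.
\end{lemma}
\begin{proof}
Which prefixes of batch $j$ contain $e$ depends only on packets of batches $0,\dots,j$ that start with links from which $e$ can be reached. A message sent along a turn arrives at the same local time at which it was sent. So $e$ can make this decision at local time $(j+1)B$. A message sent back over $i$ turns takes $2i$ units of local time, and routes have fewer than $F$ turns. Hence each link knows the extent of all its pieces when the frame begins. In an out-forest, each link then sends the steps of its pieces on to its successors. Thus the algorithm is distributed.

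Now suppose that $\OPT\le F$. We first show that at most $B$ pieces of a frame use any link. The hops of batch $j$ that \OPT performs before local time $jB+F$ form a head start. Let $o_j(e)\le F$ be its load. \OPT performs the other hops of batch $j$, and also the head start of batch $j+1$, at local times in $[jB+F,(j+1)B+F)$. Therefore
\begin{equation}\label{eq:opt}
n_j(e)-o_j(e)+o_{j+1}(e)\le B.
\end{equation}
In particular, $n_j(e)\le B+F$. We prove by induction on $j$ that, for all $e$,
\begin{equation}\label{eq:inv}
c_j(e)\ge o_j(e)\qquad\text{and}\qquad B-n_j(e)+g_j(e)\ge o_{j+1}(e).
\end{equation}
The first inequality holds for $j=0$, and for larger $j$ it follows from the second inequality for $j-1$. It says that the head start of \OPT respects $c_j$, so Lemma~\ref{lem:majority} applies. If $g_j(e)\ge o_j(e)$, the second inequality follows from~\eqref{eq:opt}. Otherwise, the layer is an out-forest and $n_j(e)-g_j(e)\le(B+F)/2=2F$. Then $B-n_j(e)+g_j(e)\ge F\ge o_{j+1}(e)$. This proves~\eqref{eq:inv}.

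By~\eqref{eq:inv}, $B-n_j(e)+g_j(e)$ is nonnegative, and so it is at least $c_{j+1}(e)\ge g_{j+1}(e)$. Hence the number of pieces of frame $j+1$ that use $e$ is $n_j(e)-g_j(e)+g_{j+1}(e)\le B$. For frame $0$, the number is $g_0(e)\le F\le B$.

We next show that every piece is completed within its frame. By induction over the frames, all pieces are available when their frame begins. In an out-forest, the pieces that use $e$ without starting there all come from the same predecessor, so they have distinct steps. Since at most $B$ pieces use $e$, enough steps remain for those that start with $e$.

In an in-forest, let $w(e,\ell)$ be the number of pieces of the frame that use $e$ and at least $\ell$ links after $e$. We show by induction on $\varphi(e)$ that $e$ forwards them in the first $w(e,\ell)$ steps of the frame. Suppose that $s$ of them start with $e$, and let $x\le w(e,\ell)$. The number of them that have reached $e$ in time for the $x$th step is
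\[
s+\sum_{u\to e}\min\{x,\,w(u,\ell+1)\}\ \ge\ \min\{x,\,w(e,\ell)\}=x.
\]
So one of them is waiting in this step, and they have priority over all other pieces. Taking $\ell=0$ shows that $e$ is done within $B$ steps.

Batch $j$ is thus served in frames $j$ and $j+1$, which end at local time $(j+3)B+2F$. All its delays are less than $3B+2F$.
\end{proof}

\subsection{Upper bound for \HS}\label{sec:combine}

Consider a layering $L_1,\dots,L_k$. Let $\gamma_i=5$ if $L_i$ is a ring layer or an in-forest, let $\gamma_i=11$ otherwise, and put $\Gamma=\gamma_1+\dots+\gamma_k$. For an input $I$, let $I_i$ consist of the maximal pieces in $L_i$, released at their ideal times. Recall that $\OPT(I_i)\le\OPT(I)$.

For every layer $L_i$ and every $F\in\{1,2,4,\dots\}$, \HS simulates the algorithm for $L_i$ on $I_i$ with guess $F$. For a hop $(p,e)$ with $e\in L_i$, let $\delta_F(p,e)$ be its delay in this simulation, or $\infty$ if it is never performed. The hop is \emph{$F$-late} if $\delta_F(p,e)\ge\gamma_iF$.

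\begin{definition}
A hop $(p,e)$ is \emph{$F$-spoiled} if there are an $F$-late hop $(q,u)$ and a walk of $x\ge0$ turns from $u$ to $e$ such that $r(q,u)+x\le r(p,e)$. The \emph{guess} of $(p,e)$ is the smallest power of two $F$ for which it is not $F$-spoiled.
\end{definition}

\HS: Perform each hop $(p,e)$, where $e\in L_i$ and the guess of the hop is $F$, with delay
\[
\Delta(p,e)=(\Gamma+\gamma_1+\dots+\gamma_{i-1})F+\delta_F(p,e).
\]

\begin{lemma}\label{lem:combine}
\HS is a feasible distributed algorithm, and $\HS(I)\le(4\Gamma+1)\OPT(I)$ for every input $I$.
\end{lemma}
\begin{proof}
Let $F^*$ be the smallest power of two with $F^*\ge\OPT(I)$. By Lemmas~\ref{lem:ring} and~\ref{lem:forest}, no hop is $F^*$-late, so all guesses exist and are at most $F^*$. A hop with guess $F$ is not $F$-late, and hence
\begin{equation}\label{eq:window}
\Gamma F\le\Delta(p,e)<2\Gamma F.
\end{equation}
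Every flow time is therefore at most $\OPT(I)+2\Gamma F^*\le(4\Gamma+1)\OPT(I)$.

To check feasibility, first consider two consecutive hops of a packet. If the first is $F$-spoiled, so is the second, so the guess does not decrease. If the guess increases, so does the delay, by~\eqref{eq:window}. Suppose that both guesses equal $F$. Within a layer, the delay does not decrease because the simulation is feasible. When the packet leaves a layer $L_i$, the delay does not decrease because the first hop has $\delta_F<\gamma_iF$.

Next consider two hops $(p,e)$ and $(q,e)$ on the same link. If their guesses agree, then their distinct steps in the simulation are shifted by the same amount. Otherwise, let $(p,e)$ have the smaller guess $F$. Then $(q,e)$ is $F$-spoiled and $(p,e)$ is not, so $r(p,e)<r(q,e)$. Also $\Delta(p,e)<\Delta(q,e)$ by~\eqref{eq:window}. So the two hops get different steps.

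It remains to check that each link has the information it needs in time. A message sent along the route of $p$ at its release reaches each link $e$ at time $r(p,e)$, so the simulations can be run in a distributed way. If a hop $(q,u)$ is $F$-late, then $u$ knows this by time $r(q,u)+\Gamma F$, and the news travels one turn per step. Thus $e$ knows by time $r(p,e)+\Gamma F$ whether the guess of $(p,e)$ is $F$. If it is, then $e$ also knows $\delta_F(p,e)$. By~\eqref{eq:window}, this is early enough. Only guesses $F\le t$ affect the first $t$ steps, so finitely many simulations are needed at any time.
\end{proof}

\begin{theorem}\label{thm:upper}
On every network with at most one cycle, $\HS(I)\le85\cdot\OPT(I)$ for every input $I$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:combine} to the layering of Lemma~\ref{lem:layering}, for which $\Gamma\le5+5+11=21$.
\end{proof}

We have not tried to optimize the constant. A tree needs no ring layer, which gives $65$. On a line or a cycle, all links form one layer, which gives $21$.

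\section{General lower bounds}\label{sec:lower}

We treat algorithms with and without extra speed together. An algorithm with \emph{speed} $1+\eps$, where $0\le\eps\le1$, has steps of duration $1/(1+\eps)$ starting at time $0$. Release times remain integers, and \OPT keeps speed $1$. Our inputs are random, and we first fix a deterministic centralized algorithm \ALG with speed $1+\eps$.

\begin{definition}
For an integer $t\ge0$, the \emph{backlog} $q_e(t)$ is the number of packets released before time $t$ that use $e$ and have not finished crossing $e$ by time $t$ in the schedule of \ALG. This includes packets that have not yet reached $e$. The \emph{lag} of $e$ is $z_e(t)=q_e(t)+\lfloor\eps t\rfloor$.
\end{definition}

For integers $s<t$, exactly $t-s+\lfloor\eps t\rfloor-\lfloor\eps s\rfloor$ steps of \ALG end in $(s,t]$. So if $x$ packets that use $e$ are released in $[s,t)$, then
\begin{equation}\label{eq:lag}
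z_e(t)\ge z_e(s)+x-(t-s).
\end{equation}

Fix positive integers $h$ and $R$. We say that \ALG \emph{succeeds} on an input if its cost is at most $R$. In that case, all packets counted in $q_e(t)$ cross $e$ by time $t+R-1$, which gives
\begin{equation}\label{eq:cap}
z_e(t)\le(1+\eps)R+\eps t.
\end{equation}
We will drive the lag above this bound while keeping $\OPT\le2h+2$.

Our inputs are sequences of two kinds of gadgets on a set $L$ of links. Each gadget starts when the previous one ends, and times within a gadget are counted from its start. A \emph{filler} is a packet of length one.

The first gadget moves a lag across a turn $e\to f$ within $L$. The gadget $\COPY(e,f)$ lasts $R$ time units and releases the following packets.
\begin{itemize}
\item At each time $0,\dots,R-2$, one packet with route $(e,f)$.
\item One filler on $f$ at time $0$, and one filler on $e$ at time $R-1$.
\item At each time $0,\dots,R-1$, one filler on every link of $L\setminus\{e,f\}$.
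\end{itemize}

\begin{lemma}\label{lem:copy}
The packets of $\COPY(e,f)$ can be delivered within the gadget with flow times at most $2$. At the end of the gadget, the lag of each link of $L$ is at least what it was at the start. If \ALG succeeds, then the final lag of $f$ is at least the initial lag of $e$ minus $1$.
\end{lemma}
\begin{proof}
All hops can be performed without delay. Each link of $L$ is used by $R$ packets of the gadget, so the second statement follows from~\eqref{eq:lag}. If \ALG succeeds, then it delivers all packets of earlier gadgets by time $R$. All but at most one of the packets counted in $q_e(R)$ then have route $(e,f)$, and these are also counted in $q_f(R)$. Hence $z_f(R)\ge z_e(R)-1\ge z_e(0)-1$.
\end{proof}

The second gadget increases the lag. It needs a place where routes both merge and branch.

\begin{definition}
A \emph{crossing} consists of distinct links $a_1,\dots,a_d,b_1,\dots,b_d$, with $d\in\{2,3\}$, such that $a_i\to b_i$ and $a_i\to b_{i+1}$ are turns for all $i$. Here $b_{d+1}=b_1$.
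\end{definition}

For a given crossing, the gadget \GAIN lasts $R+2h+1$ time units. It draws $j\in\{1,2\}$ uniformly and independently of everything else, and it releases the following packets.
\begin{itemize}
\item At time $0$, a burst of $h$ fillers on $a_1$.
\item At each time $t=0,\dots,R-1$ and for each $i$, one packet with route $(a_i,b_i)$ if $t$ is even, and one with route $(a_i,b_{i+1})$ if $t$ is odd.
\item At each time $R+1,\dots,R+2h$, one filler on $a_2$ and one on every $b_i$ with $i\ne j$.
\end{itemize}
Let $i^*$ be the smallest index that maximizes $z_{b_i}(R)$. We call the gadget \emph{lucky} if $j\ne i^*$.

The idea is that the burst must hold up packets bound for some of the links $b_i$. An offline schedule puts all of this delay on $b_j$, which then gets a rest. \ALG does not learn $j$ in time.

\begin{lemma}\label{lem:gain}
The packets of \GAIN can be delivered within the gadget with flow times at most $2h+2$. Suppose that \ALG succeeds and that all links $a_i$ have lag at least $\mu$ at the start of the gadget. Then, at its end, some link of the crossing has lag at least $\mu-1$. If the gadget is lucky, then some link of the crossing has lag at least $\mu+h/3-1$.
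\end{lemma}
\begin{proof}
Give both hops of every packet with route $(a_1,b_j)$ delay $2h$. These packets keep the parity of their steps, and the other packets of length two on $a_1$ and $b_j$ use the opposite parity. This leaves $h$ of the first $2h$ steps on $a_1$ free, and we use them for the burst. All other hops are performed without delay. No fillers are released on $a_1$ or $b_j$ after time $0$, and the packets of length two have left $a_2$ and the other links $b_i$ by time $R+1$. So the schedule is feasible, and it uses no step after $R+2h$.

Now consider \ALG. By~\eqref{eq:lag}, $z_{a_1}(R)\ge\mu+h$, and $z_{a_i}(R)\ge\mu$ for all other $i$. Since \ALG succeeds, it delivers the burst and all packets of earlier gadgets by time $R$. Every packet counted in some $q_{a_i}(R)$ therefore still needs one of $b_1,\dots,b_d$. Hence
\[
\sum_{i=1}^d z_{b_i}(R)\ \ge\ \sum_{i=1}^d z_{a_i}(R)\ \ge\ d\mu+h,
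\]
and so $z_{b_{i^*}}(R)\ge\mu+h/3$. By~\eqref{eq:lag}, from time $R$ to the end of the gadget, the lag decreases by at most $1$ on $a_2$ and on every $b_i$ with $i\neq j$. The two claims follow by considering $a_2$ and $b_{i^*}$.
\end{proof}

The index $i^*$ is determined by the packets released before time $R$ of the gadget, and these do not depend on $j$. Whatever happened in earlier gadgets, a \GAIN gadget is thus lucky with probability at least $1/2$. Among $N$ such gadgets, the number of lucky ones stochastically dominates the number of heads in $N$ fair coin tosses. So with probability at least $1/2$, at least $N/2$ gadgets are lucky. This leads to the following lemma.

\begin{lemma}\label{lem:yao}
Fix a sequence of gadgets. Suppose that no deterministic algorithm with speed $1+\eps$ succeeds on an outcome in which at least half of the \GAIN gadgets are lucky for it. Then, for every randomized algorithm with this speed, some outcome $I$ has expected cost at least $R/2$, while $\OPT(I)\le2h+2$.
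\end{lemma}
\begin{proof}
Every deterministic algorithm has cost more than $R$ with probability at least $1/2$. Averaging over the random choices of a randomized algorithm gives the first claim. For the second, concatenate the schedules from Lemmas~\ref{lem:copy} and~\ref{lem:gain}.
\end{proof}

As a warm-up, we apply the gadgets to the \emph{doubled line}. This is the directed network with routers $v_0,\dots,v_k$ and two parallel links from $v_{i-1}$ to $v_i$ for each $i$.

\begin{theorem}\label{thm:dag}
On a directed acyclic network whose longest path has $k$ links, \HS is $(20k+1)$-competitive. On the doubled line with $k\ge2$, every randomized algorithm with speed $1$ has competitive ratio at least $\lfloor k/2\rfloor/48$, even for packets of length at most two.
\end{theorem}
\begin{proof}
For the upper bound, put a link in $L_i$ if the longest path ending with it has $i$ links. There are no turns within $L_i$, so it is an in-forest, and Lemma~\ref{lem:combine} applies with $\Gamma=5k$.

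For the lower bound, let $L$ contain all links and let $N=\lfloor k/2\rfloor$. Let $h\ge48$ be a multiple of $12$, and let $R=Nh/12$. The four links at an inner router form a crossing with $d=2$. We run \GAIN at $v_1,v_3,\dots,v_{2N-1}$ in this order. Between the gadgets at $v_i$ and $v_{i+2}$, we run \COPY for the four turns at $v_i$ and then for the four turns at $v_{i+1}$.

Suppose that \ALG succeeds. If some link at $v_i$ has lag $z$ before these \COPY gadgets, then both links entering $v_{i+2}$ have lag at least $z-2$ after them. All lags are initially $0$. So if at least $N/2$ gadgets are lucky, some link ends with lag at least $Nh/6-3N>R$, contradicting~\eqref{eq:cap}. By Lemma~\ref{lem:yao}, some input has expected cost at least $Nh/24$ and optimal cost at most $2h+2$. Letting $h$ grow gives the bound $N/48$.
\end{proof}

With two cycles, the adversary can use the same crossing over and over.

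\begin{lemma}\label{lem:walk}
If a network has at least two cycles, then its turn graph has a closed walk that contains all links of a crossing.
\end{lemma}
\begin{proof}
Repeatedly delete vertices of degree one. The remaining graph is connected, has minimum degree at least two, and is not a single cycle. So it has a vertex $v$ with three neighbors $w_1,w_2,w_3$. With indices modulo $3$, the links $a_i=(w_i,v)$ and $b_i=(v,w_{i+1})$ form a crossing.

In the remaining graph, give every turn at a vertex $x$ the weight $1/(\deg x-1)$. Each link then has incoming weight $1$ and outgoing weight $1$. This is a positive circulation, so each of these turns lies on a directed cycle of the turn graph. The six links of the crossing are connected by such turns, and hence they lie in one strongly connected component.
\end{proof}

\begin{theorem}\label{thm:lower}
For every network $G$ with at least two cycles, there is a constant $m$ such that the following hold for every randomized centralized algorithm \ALG, even for packets of length at most two.
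\begin{enumerate}
\item[(i)] If \ALG has speed $1$, then for every sufficiently large $n$ there is an input $I$ with at most $n$ packets such that
\[
\OPT(I)\le24m+2\qquad\text{and}\qquad \mathbb E[\ALG(I)]\ge\tfrac12\Bigl\lfloor\sqrt{n/(13m)}\Bigr\rfloor.
\]
In particular, \ALG is not $c$-competitive on $G$ for any $c$.
\item[(ii)] If \ALG has speed $1+\eps$, where $0<\eps\le1/(72m)$, then its competitive ratio is at least $1/(288m\eps)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $m\ge6$ be the number of turns of the closed walk from Lemma~\ref{lem:walk}, and let $L$ be the set of its links. Suppose that
\begin{equation}\label{eq:param}
R\ge h\ge12m\qquad\text{and}\qquad 72m\eps R\le h.
\end{equation}
A \emph{round} consists of one \GAIN gadget on the crossing, followed by $2m$ \COPY gadgets that go twice around the walk. The input consists of $N=\lfloor48R/h\rfloor+1\le49R/h$ rounds. A round lasts $(2m+1)R+2h+1\le3mR$ time units. So the input ends at a time $T\le3mRN$, and $\eps T\le Nh/24$.

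Suppose that a deterministic algorithm succeeds. From any link of $L$, the walk reaches all the others within $m-1$ turns. By Lemma~\ref{lem:copy}, the smallest lag in $L$ after the \COPY gadgets of a round is therefore at least the largest lag before them, minus $m-1$. With Lemma~\ref{lem:gain}, it follows that a round changes the smallest lag in $L$ by at least $-m$, and by at least $h/3-m$ if its \GAIN gadget is lucky. If at least $N/2$ gadgets are lucky, then every $e\in L$ has
\[
z_e(T)\ \ge\ \frac{Nh}6-Nm\ \ge\ \frac{Nh}{24}+\frac{Nh}{24}\ >\ 2R+\eps T.
\]
This contradicts~\eqref{eq:cap}.

By Lemma~\ref{lem:yao}, there is an input $I$ with $\mathbb E[\ALG(I)]\ge R/2$ and $\OPT(I)\le2h+2$. All its packets can be delivered by time $T$ using at most $m$ links, so there are at most $mT\le147m^2R^2/h$ of them.

For~(i), take $\eps=0$, $h=12m$, and $R=\lfloor\sqrt{n/(13m)}\rfloor$. Then~\eqref{eq:param} holds for large $n$, and there are at most $13mR^2\le n$ packets. For~(ii), take any $h\ge12m$ and $R=\lfloor h/(72m\eps)\rfloor$. Then~\eqref{eq:param} holds, and $(R/2)/(2h+2)$ tends to $1/(288m\eps)$ as $h$ grows.
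\end{proof}

\section{General upper bounds}\label{sec:gated}

Both bounds of Theorem~\ref{thm:lower} are tight up to factors that depend only on the network. To show this, we use a theorem of Bertsimas and Sethuraman~\cite{BS02}. Consider a job shop with $Q$ job types, at most $J$ operations per job, unit processing times, and maximum machine load $C$. They show that it has a schedule of length at most $C+(Q+2)J$. We take links as machines and routes as job types. It follows that there is a constant $K$, depending only on $G$, such that any set of available packets, at most $C$ of which use any link, can be delivered in $C+K$ steps.

\GATED: Work in consecutive phases. In each phase, deliver the packets that are present at its start in the smallest possible number of steps, and let later packets wait. If no packet is present, the phase is one idle step.

\begin{theorem}\label{thm:gated}
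Let $I$ be an input with $n\ge1$ packets on any network, and let $A=\OPT(I)+K$. With speed $1$, $\GATED(I)\le2A+2\sqrt{2An}$. With speed $1+\eps$, where $\eps>0$, $\GATED(I)\le2A/\eps$.
\end{theorem}
\begin{proof}
Let the speed be $1+\eps$ with $\eps\ge0$. Let $x_i$ be the number of steps of phase $i\ge1$, and let $x_0=0$. The release times of the packets of phase $i$ differ by at most $x_{i-1}/(1+\eps)$. Since \OPT delivers each of them within time $\OPT(I)$, at most $x_{i-1}/(1+\eps)+\OPT(I)$ of them use any link. Hence
\[
x_i\le\frac{x_{i-1}}{1+\eps}+A.
\]
Every flow time is at most the duration of two consecutive phases. If $\eps>0$, then by induction every duration $x_i/(1+\eps)$ is at most $A/\eps$, which proves the second bound.

Now let $\eps=0$ and $x=\max_i x_i$. We may assume that $x>A$. Phase $i$ delivers at least $x_i-K\ge x_i-A$ packets. Going backward from a longest phase, the phases therefore deliver at least $x-A,\ x-2A,\dots$ packets. Thus
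\[
n\ \ge\ \sum_{j\ge1}\max\{0,\,x-jA\}\ \ge\ \frac{(x-A)^2}{2A}.
\]
So $x\le A+\sqrt{2An}$, which proves the first bound.
\end{proof}

Since $A\le(K+1)\OPT(I)$, the first bound gives a ratio of $O(\sqrt n)$ on a fixed network. The second says that \GATED is $(2/\eps)$-competitive. \GATED is centralized, but it can be made distributed by flooding all releases and postponing the schedule by the time this takes. This adds only a constant, depending on $G$, to its cost.

\section{Open Problems}

\HS uses control messages to learn about packets that have not yet arrived. Is there an $O(1)$-competitive algorithm on all trees in which a router sees only the packets that pass through it?

For directed networks, our results do not give a full classification. A layering gives a finite ratio by Lemma~\ref{lem:combine}, and a closed walk through a crossing gives an infinite ratio by the proof of Theorem~\ref{thm:lower}. We leave open the networks that have neither. It would also be interesting to classify the networks when the algorithm may choose the routes.

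\begin{thebibliography}{99}

\bibitem{ABS04}
C.~\`Alvarez, M.~Blesa, and M.~Serna.
A characterization of universal stability in the adversarial queuing model.
\emph{SIAM Journal on Computing}, 34(1):41--66, 2004.

\bibitem{AAFLLK01}
M.~Andrews, B.~Awerbuch, A.~Fern\'andez, T.~Leighton, Z.~Liu, and J.~Kleinberg.
Universal-stability results and performance bounds for greedy contention-resolution protocols.
\emph{Journal of the ACM}, 48(1):39--69, 2001.

\bibitem{ABCFMNP14}
A.~Antoniadis, N.~Barcelo, D.~Cole, K.~Fox, B.~Moseley, M.~Nugent, and K.~Pruhs.
Packet forwarding algorithms in a line network.
In \emph{LATIN}, LNCS 8392, pages 610--621, 2014.

\bibitem{BS02}
D.~Bertsimas and J.~Sethuraman.
From fluid relaxations to practical algorithms for job shop scheduling: the makespan objective.
\emph{Mathematical Programming}, 92:61--102, 2002.

\bibitem{BKRSW01}
A.~Borodin, J.~Kleinberg, P.~Raghavan, M.~Sudan, and D.~P. Williamson.
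Adversarial queuing theory.
\emph{Journal of the ACM}, 48(1):13--38, 2001.

\bibitem{BFLSS26}
J.~Boyar, L.~M. Favrholdt, K.~S. Larsen, K.~Schewior, and R.~van Stee.
Forwarding packets greedily on the line.
In \emph{MFCS}, LIPIcs 386, article 42, 2026. arXiv:2603.06039.

\bibitem{EM14}
G.~Even and M.~Medina.
Online packet-routing in grids with bounded buffers.
arXiv:1407.4498, 2014.

\bibitem{IL96}
S.~Irani and V.~Leung.
Scheduling with conflicts, and applications to traffic signal control.
In \emph{SODA}, pages 85--94, 1996.

\bibitem{LMR94}
F.~T. Leighton, B.~M. Maggs, and S.~B. Rao.
Packet routing and job-shop scheduling in $O(\text{congestion}+\text{dilation})$ steps.
\emph{Combinatorica}, 14(2):167--186, 1994.

\bibitem{PRS21}
S.~Pa, R.~Rajaraman, and D.~Stalfa.
Improved bounds for scheduling flows under endpoint capacity constraints.
arXiv:2111.08148, 2021.

\bibitem{S94}
S.~V. Sevast'janov.
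On some geometric methods in scheduling theory: a survey.
\emph{Discrete Applied Mathematics}, 55(1):59--82, 1994.

\bibitem{SWW95}
D.~B. Shmoys, J.~Wein, and D.~P. Williamson.
Scheduling parallel machines on-line.
\emph{SIAM Journal on Computing}, 24(6):1313--1331, 1995.

\bibitem{ST83}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{Journal of Computer and System Sciences}, 26(3):362--391, 1983.

\end{thebibliography}

\end{document}
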